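\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}{Remark}
\newcommand{\CCI}{\overline{\mathbb C}}
\newcommand{\tf}{\tilde f}
\newcommand{\tJ}{\tilde J}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\tph}{\tilde\varphi}
\newcommand{\udim}{\overline{\dim}_B}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of Sumi's dimension theorems\\
for expanding rational semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H.~Sumi's two theorems on the Julia set of a finitely
generated expanding rational semigroup: the upper estimate of its dimension and,
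under the open set condition, Bowen's formula together with the description of
the conformal measure. Both estimates for the measure of a ball come from one
rescaling lemma. One integration against a positive eigenfunction then shows
that the overlaps are null and that the normalized Hausdorff measure is the only
conformal measure.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_m$ be non-constant rational maps of the Riemann sphere $\CCI$.
Their finite compositions form the {\bf rational semigroup}
$G=\langle f_1,\dots,f_m\rangle$. The {\bf Fatou set} $F(G)$ is the largest open
set on which $G$ is normal, and the {\bf Julia set} $J=J(G)$ is its complement.
The study of these sets goes back to Hinkkanen and Martin \cite{HM} and to Ren
and his collaborators \cite{GR}. They include both Julia sets of single maps and
many planar self-similar sets. In \cite{S3}, Sumi extended the classical
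dimension formulas for these two classes to expanding semigroups. Our purpose is
to simplify the proof of his results.

We first fix the notation. Distances, balls and the norm $\|g'\|$ refer to the
spherical metric. For a finite word $v=(v_1,\dots,v_n)$ in the letters
$1,\dots,m$, put $|v|=n$ and $f_v=f_{v_n}\circ\dots\circ f_{v_1}$. Let
$\Sigma_m=\{1,\dots,m\}^{\mathbb N}$, with shift $\sigma$, and let $w|n$ be the
prefix of length $n$ of $w$. The {\bf skew product} is the map
\[
\tf(w,x)=(\sigma w,f_{w_1}(x))
\]
of $\Sigma_m\times\CCI$, and $\pi(w,x)=x$ is the projection to the sphere.
Let $\tJ$ be the closure of the set of pairs $(w,x)$ such that $(f_{w|n})_n$ is
normal in no neighborhood of $x$. The semigroup is {\bf expanding} if
$J\ne\emptyset$ and there are $0<C_0\le1$ and $\lambda>1$ with
\[
\|f_{w|n}'(x)\|\ge C_0\lambda^n\qquad((w,x)\in\tJ,\ n\ge1).
\]
In this case put $\tph(w,x)=-\log\|f_{w_1}'(x)\|$ on $\tJ$. For $t\in\mathbb R$,
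let $P(t)$ be the topological pressure of $(\tf|_{\tJ},t\tph)$, and define
\[
M_t\psi(z)=\sum_{\tf(z')=z}e^{t\tph(z')}\psi(z')\qquad(\psi\in C(\tJ)).
\]

Let $t\ge0$. A Borel probability measure $\tau$ on $\CCI$ is
{\bf $t$-subconformal} if
\[
\tau(g(E))\le\int_E\|g'\|^t\,d\tau
\]
for all $g\in G$ and all Borel sets $E$. A Borel probability measure on $J$ is
{\bf $t$-conformal} if the two sides are equal whenever $g$ is injective on $E$
and $E,g(E)\subset J$. Let $s(G)$ be the infimum of those $t>0$ for which a
$t$-subconformal measure exists. We also use the sums
\[
S(t,x)=\sum_{g\in G}\sum_{g(y)=x}\|g'(y)\|^{-t},\qquad
Z_n(t,x)=\sum_{|v|=n}\sum_{f_v(y)=x}\|f_v'(y)\|^{-t},
\]
in which a critical point contributes $+\infty$. Put
$S(x)=\inf\{t\ge0: S(t,x)<\infty\}$ and $s_0(G)=\inf_{x\in\CCI}S(x)$.
Finally, $P(G)$ is the closure of the set of critical values of elements of $G$,
and $A(G)$ is the closure of the set of points $g(p)$, where $g\in G$ and $p$ is
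an attracting (possibly superattracting) fixed point of an element of $G$.

The following are the two main theorems of \cite{S3}.

\begin{thm}[{\bf Main Theorem A}]
Let $G=\langle f_1,\dots,f_m\rangle$ be expanding.
\begin{enumerate}
\item The function $P(t)$ has exactly one zero $\delta$, and exactly one Borel
probability measure $\tnu$ on $\tJ$ satisfies $M_\delta^*\tnu=\tnu$. The measure
$\nu=\pi_*\tnu$ has support $J$.
\item The uniform limit $\alpha=\lim_nM_\delta^n1$ exists, the measure
$\alpha\tnu$ is $\tf$-invariant, and, with $h$ denoting metric entropy,
\[
\udim J\le s(G)\le s_0(G)\le\delta
=\frac{h_{\alpha\tnu}(\tf)}{-\int\tph\,\alpha\,d\tnu}
\le\frac{\log\sum_j\deg f_j}{-\int\tph\,\alpha\,d\tnu}.
\]
\item We have $A(G)\cup P(G)\subset F(G)$, and
$\delta=\inf\{t\ge0:\sum_{n\ge1}Z_n(t,x)<\infty\}$ for every
$x\notin A(G)\cup P(G)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\bf Main Theorem B}]
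Let $G=\langle f_1,\dots,f_m\rangle$ be expanding, and assume the {\bf open set
condition}: for some non-empty open set $U\subset\CCI$, the sets
$f_1^{-1}(U),\dots,f_m^{-1}(U)$ are pairwise disjoint subsets of $U$. Then:
\begin{enumerate}
\item $\dim_HJ=\udim J=s(G)=s_0(G)=\delta$.
\item $\nu$ is the unique $\delta$-conformal measure, and there is $C>0$ with
$C^{-1}r^\delta\le\nu(B(x,r))\le Cr^\delta$ for $x\in J$ and $0<r<\diam\CCI$.
\item For $i\ne j$, the set $f_i^{-1}(J)\cap f_j^{-1}(J)$ is $\nu$-null and is
nowhere dense in $f_j^{-1}(J)$.
\item The Hausdorff measure satisfies $0<H^\delta(J)<\infty$, and
$\nu=H^\delta|_J/H^\delta(J)$.
\item If $\tau$ is $t$-conformal, then $t=\delta$ and $\tau=\nu$.
\item $S(x)=\delta$ for every $x\notin A(G)\cup P(G)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:zero}
Read literally, the definition of $s(G)$ in \cite{S3} also admits $t=0$. This
value has to be excluded, since otherwise the inequality $\udim J\le s(G)$ is
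false (Example~\ref{e:zero}). We make no other change in the statements. In
particular, all generators may be M\"obius maps, $J$ may be finite, and nothing
is assumed about $\partial U$.
\end{rem}

The longest part of \cite{S3} is the upper bound for $\nu(B(x,r))$. It is
obtained by partitioning $\overline U$, ordering equivalence classes of pairs
(inverse branch, piece), and counting the minimal classes. That paper also uses
Patterson's construction for the exponent of $\sum Z_n$, Birkhoff's theorem to
identify $\nu$ with Hausdorff measure, and the Besicovitch covering lemma for
uniqueness. It relies on earlier theorems about hyperbolicity, orbits in the
Fatou set, subconformal measures and entropy.

The closest later work is that of Sumi and Urba\'nski \cite{SU} on
semi-hyperbolic semigroups containing a map of degree at least two. They
introduce essential families of inverse branches and point out that these would
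simplify the expanding case. Their main theorem gives the ball estimates, and
uniqueness of the conformal measure on $\tJ$ by means of Vitali relations. It
does not include (3), (5) or the equality in (4) of Main Theorem B. The extension
to infinitely many generators in \cite{JS} uses Main Theorem B as an input, and
the graph-directed version in \cite{AJSW} assumes a backward separating
condition.

Our proof rests on three observations.
\begin{itemize}
\item Along any itinerary in $\tJ$, a ball of radius $r$ is mapped over a
\emph{fixed neighborhood of the whole Julia set} with derivative $O(1/r)$
(Lemma~\ref{l:zoom}). Applied to a subconformal measure, this gives the lower
bound for balls. Applied to area on $U$, it gives the upper bound. The covering
property comes from Cauchy's estimate, so repelling periodic points and
exceptional sets play no role.
\item Integrating the positive eigenfunction of the transfer operator against an
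arbitrary conformal measure bounds its exponent by $\delta$. In the case of
equality, the same identity shows that the overlaps are null and that the measure
is $\nu$ (Proposition~\ref{p:conf}). This replaces the ergodic and covering
arguments.
\item The atomic measure given by a convergent Poincar\'e series is already
subconformal, and the growth of $Z_n$ can be read off from the transfer operator.
So no Patterson limit is needed.
\end{itemize}
Several underlying ideas are classical. Rescaling small balls with bounded
distortion is the method of Sullivan \cite{Su}. Counting words by disjoint areas
is due to Moran \cite{Mo} and Hutchinson \cite{Hu}, and is also the idea behind
the essential families of \cite{SU}. Proposition~\ref{p:conf} is a weighted form
of the usual argument for null overlaps of self-similar sets; see \cite{Hu}, and
compare \cite{PRSS}. The atomic measures are the starting point of the
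Patterson--Sullivan construction used in \cite{S1}.

Apart from textbook complex analysis and the variational principle, we quote two
results, both also used in \cite{S3}: the basic identities (\ref{e:basic}) and
Ruelle's theorem for expanding maps (Theorem~\ref{t:ruelle}). Main Theorem A is
proved in Section~\ref{s:A} and Main Theorem B in Section~\ref{s:B}.

\section{Preliminaries}

From now on $G$ is expanding. We identify $\CCI$ with the unit sphere, with its
geodesic distance $d$. We write $B(E,r)$ for the open $r$-neighborhood of $E$,
and $[v]\subset\Sigma_m$ for the set of sequences with prefix $v$. The empty word
represents the identity map.

\subsection{Inverse branches}

By \cite[Proposition 3.2]{S2},
\begin{equation}\label{e:basic}
\tf^{-1}(\tJ)=\tJ,\qquad \pi(\tJ)=J.
\end{equation}
Suppose $f_v(y)=a\in J$. There is $w$ with $(w,a)\in\tJ$, and then
$(vw,y)\in\tJ$. With $\Lambda=\max_j\sup_{\CCI}\|f_j'\|>1$, we obtain
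\begin{equation}\label{e:exp}
J=\bigcup_jf_j^{-1}(J),\qquad
C_0\lambda^{|v|}\le\|f_v'\|\le\Lambda^{|v|}\quad\text{on }f_v^{-1}(J).
\end{equation}

\begin{lem}\label{l:koebe}
There are $0<R\le1/4$ and $K\ge1$ such that, for every word $v$ and every
$a\in J$, the disc $B(a,2R)$ contains no critical value of $f_v$, and each
inverse branch $\gamma$ of $f_v$ on it satisfies
\[
K^{-1}\le\frac{\|\gamma'\|}{\|\gamma'(a)\|}\le K\ \text{ on }B(a,R),\qquad
\gamma(B(a,R))\supset B\bigl(\gamma(a),R\|\gamma'(a)\|/K\bigr).
\]
\end{lem}

\begin{proof}
Fix $n_0$ with $C_0\lambda^{n_0}>2$. By (\ref{e:exp}) and compactness, there is
$0<R\le C_0/4$ such that $\|f_v'\|\ge\frac12C_0\lambda^{|v|}$ on
$f_v^{-1}(B(J,2R))$ whenever $|v|\le n_0$. For these words, all inverse branches
exist on $B(a,2R)$ and are $(2/C_0)$-Lipschitz. For $|v|=n_0$ they are
$1$-Lipschitz, so they map $B(a,2R)$ into another disc of radius $2R$ centered on
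$J$. By composition, all inverse branches of all words exist on $B(a,2R)$ and are
$(2/C_0)$-Lipschitz.

After rotations, $a=\gamma(a)=0$, and the domain and image of $\gamma$ lie in
$B(0,1)$, where the spherical and Euclidean metrics are comparable. Koebe's
distortion and one-quarter theorems now apply.
\end{proof}

\noindent{\bf Notation:} Put $V=B(J,R)$, $r_0=R/K$ and
$\theta_n=KC_0^{-1}\lambda^{-n}$. The inverse branches of $f_v$ are
$\theta_{|v|}$-Lipschitz on the discs $B(a,R)$, $a\in J$. Thus
\begin{equation}\label{e:V}
f_v^{-1}(V)\subset B(J,R\theta_{|v|}),\qquad
\|f_v'\|\ge1/\theta_{|v|}\quad\text{on }f_v^{-1}(V).
\end{equation}

\subsection{Rescaling}

\begin{lem}\label{l:onto}
For each $\epsilon>0$ there is $k(\epsilon)\ge1$ such that
$f_{w|k}(B(x,\epsilon))\supset V$ for all $(w,x)\in\tJ$ and all
$k\ge k(\epsilon)$.
\end{lem}

\begin{proof}
We may assume $\epsilon\le1$. A holomorphic map $B(x,\epsilon/2)\to\CCI$ which
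omits a disc of radius $R$ is, after a rotation, bounded in terms of $R$. By
Cauchy's estimate, its derivative at $x$ is bounded in terms of $R$ and
$\epsilon$. But $\|f_{w|k}'(x)\|\ge C_0\lambda^k$. So for large $k$, the set
$f_{w|k}(B(x,\epsilon/2))$ meets every disc $B(a,R)$ with $a\in J$. Some inverse
branch of $f_{w|k}$ therefore maps $B(a,R)$ onto a set meeting $B(x,\epsilon/2)$.
That set lies in $B(x,\epsilon)$ as soon as $2R\theta_k<\epsilon/2$.
\end{proof}

\begin{lem}\label{l:zoom}
There is $C_1>0$ with the following property. Let $(w,y)\in\tJ$, $0<r\le r_0$
and $B=B(y,r)$. Then $w$ has prefixes $u,v$ with $|u|<|v|$ such that
\begin{enumerate}
\item $f_u$ is injective on $B$, and $\|f_u'\|\ge(C_1r)^{-1}$ on $B$;
\item $f_v(B)\supset V$, and $\|f_v'\|\le C_1/r$ on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $D_n=\|f_{w|n}'(y)\|$ satisfy $D_0=1$, $D_{n+1}\le\Lambda D_n$ and
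$D_n\to\infty$. So there is $n\ge0$ with
\[
r_0/\Lambda<rD_n\le r_0.
\]
Let $u=w|n$ and $a=f_u(y)\in J$, and let $\gamma$ be the inverse branch of $f_u$
with $\gamma(a)=y$. By Lemma~\ref{l:koebe},
$\gamma(B(a,R))\supset B(y,r_0/D_n)\supset B$. Hence $f_u$ is injective on $B$
and $D_n/K\le\|f_u'\|\le KD_n$ there. This gives (1).

Put $\rho=r_0/(K\Lambda)$. Then $\gamma(B(a,\rho))\subset B(y,K\rho/D_n)\subset B$,
so $f_u(B)\supset B(a,\rho)$. Let $k=k(\rho)$ and $v=w|(n+k)$.
Lemma~\ref{l:onto}, applied at $\tf^n(w,y)$, gives $f_v(B)\supset V$. Also
$\|f_v'\|\le\Lambda^kKD_n\le\Lambda^kR/r$ on $B$.
\end{proof}

\section{Main Theorem A}\label{s:A}

We use the following form of Ruelle's theorem; see \cite{W}, \cite{R} or
\cite[Chapter 5]{PU}.

\begin{thm}\label{t:ruelle}
Let $T$ be a continuous open map of a compact metric space $X$ to itself. Assume
that $T$ multiplies all sufficiently small distances by at least some
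$\kappa>1$, and that every non-empty open set is mapped onto $X$ by some iterate
of $T$. Let $\phi$ be a H\"older function with pressure $P$, and put
$L\psi(z)=\sum_{Tz'=z}e^{\phi(z')}\psi(z')$. Then there are a Borel probability
measure $\mu$ with support $X$ and a continuous function $\beta>0$ such that
\[
L^*\mu=e^P\mu,\qquad L\beta=e^P\beta,\qquad
e^{-nP}L^n\psi\to\mu(\psi)\beta\ \text{ uniformly for each }\psi\in C(X).
\]
Moreover, $\beta\mu$ is an invariant probability measure, and
$h_{\beta\mu}(T)+\int\phi\beta\,d\mu=P$.
\end{thm}

We check the hypotheses for $T=\tf|_{\tJ}$ and $\phi=t\tph$. The map $T$ is open,
because $\tf$ is open and $\tf^{-1}(\tJ)=\tJ$. If $(w,x)\in\tJ$ and
$k\ge\max(n,k(\epsilon))$, then Lemma~\ref{l:onto} gives
\[
\tf^k([w|n]\times B(x,\epsilon))\supset\Sigma_m\times V\supset\tJ.
\]
Together with (\ref{e:basic}), this is the condition on open sets. Give
$\Sigma_m$ the metric $2^{-\min\{n:w_n\ne w_n'\}}$, and let $\tilde d$ be the sum
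metric on $\tJ$. Then $T$ and $\tph$ are Lipschitz, and $T^{n_0}$ at least
doubles small distances, where $C_0\lambda^{n_0}>2$. So $T$ expands by
$\kappa=2^{1/n_0}$ in the bi-Lipschitz equivalent metric
$\sum_{0\le i<n_0}\kappa^{-i}\tilde d(T^iz,T^iz')$.

Let $\tnu_t$ be the resulting eigenmeasure of $M_t$, and put $\nu_t=\pi_*\tnu_t$.
The operator
\[
N_t\psi(a)=\sum_j\sum_{f_j(y)=a}\|f_j'(y)\|^{-t}\psi(y)
\]
on $C(J)$ satisfies $M_t(\psi\circ\pi)=(N_t\psi)\circ\pi$. Since $\pi(\tJ)=J$,
the functions $e^{-nP(t)}N_t^n1$ converge uniformly to a positive
$\alpha_t\in C(J)$, and
\begin{equation}\label{e:N}
N_t\alpha_t=e^{P(t)}\alpha_t,\qquad
e^{-nP(t)}N_t^n\psi\to\nu_t(\psi)\alpha_t\quad\text{in }C(J).
\end{equation}
On $J$ we have $N_t^n1=Z_n(t,\cdot)$. By the distortion bound of
Lemma~\ref{l:koebe}, there is therefore a constant $c_t\ge1$ with
\begin{equation}\label{e:Z}
c_t^{-1}e^{nP(t)}\le Z_n(t,x)\le c_te^{nP(t)}\qquad(x\in V,\ n\ge0).
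\end{equation}
The next lemma deals with points outside $V$.

\begin{lem}\label{l:out}
The set $A(G)\cup P(G)$ is disjoint from $V$. As $|v|\to\infty$, both
$\|f_v'(y)\|$ and $d(f_v(y),A(G))$ tend to $0$, uniformly for $y\notin V$.
\end{lem}

\begin{proof}
Lemma~\ref{l:koebe} gives $P(G)\cap V=\emptyset$. If $p$ is an attracting fixed
point of $h\in G$ and $g\in G$, then $gh^n(p)=g(p)$ and $\|(gh^n)'(p)\|\to0$.
By (\ref{e:V}), $g(p)\notin V$. Thus $A(G)\cap V=\emptyset$.

Put $Q=\CCI\setminus V$ and $\Omega=\{y:d(y,J)>R/2\}\supset Q$. By (\ref{e:V}),
there is $n_1\ge1$ with $f_v(\Omega)\subset Q$ for $|v|\ge n_1$. Such a map sends
each component of $\Omega$ into a compact subset of a component. By the
Schwarz--Pick lemma it strictly contracts the hyperbolic metric of $\Omega$. The
finitely many maps with $|v|=n_1$ do so by a uniform factor on the compact set
$Q$, where the hyperbolic and spherical metrics are comparable. Cutting a word
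into blocks of length $n_1$ and a shorter final block, we obtain
\begin{equation}\label{e:contr}
\sup_\Omega\|f_v'\|\to0\qquad(|v|\to\infty).
\end{equation}

Choose $n_2\ge n_1$ so that this supremum is at most $1/2$ for $|v|\ge n_2$.
Choose $q$ so that among any $q$ points of $\CCI$, two are within distance $R/8$.
Let $y\in Q$ and $|v|>qn_2$. The points $y_i=f_{v|in_2}(y)$, $1\le i\le q$, lie
in $Q$, and $d(y_i,y_j)\le R/8$ for some $i<j$. The closed disc $D$ of radius
$R/4$ about $y_i$ lies in $\Omega$. The subword of $v$ leading from $y_i$ to
$y_j$ is $\frac12$-Lipschitz on $D$, so it maps $D$ into itself and has an
attracting fixed point $p\in D$. Let $g\in G$ be given by the letters of $v$
after the first $in_2$. Then $g(y_i)=f_v(y)$ and $g(p)\in A(G)$, whence
\[
d(f_v(y),A(G))\le\tfrac R4\sup_\Omega\|g'\|.
\]
As $g$ has at least $|v|-qn_2$ letters, (\ref{e:contr}) finishes the proof.
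\end{proof}

\begin{lem}\label{l:lower}
Let $\tau$ be $t$-subconformal, and assume that $t>0$ or $\tau(V)>0$. Then there
is $c>0$ with $\tau(B(x,r))\ge cr^t$ for $x\in J$ and $0<r<\diam\CCI$.
Consequently, $\udim J\le t$ and $H^t(J)<\infty$.
\end{lem}

\begin{proof}
If $t>0$ and $\tau(V)=0$, then Lemma~\ref{l:out} gives the contradiction
\[
1=\tau(f_v(\CCI))\le\int\|f_v'\|^t\,d\tau\to0\qquad(|v|\to\infty).
\]
So $\tau(V)>0$ in either case. It suffices to treat $r\le r_0$. Choose $w$ with
$(w,x)\in\tJ$. Lemma~\ref{l:zoom}(2) and subconformality give
\[
\tau(V)\le(C_1/r)^t\,\tau(B(x,r)).
\]
It follows that a maximal $2r$-separated subset of $J$ has at most
$c^{-1}r^{-t}$ points. The balls of radius $2r$ about these points cover $J$,
which proves the last two assertions.
\end{proof}

\noindent{\bf Proof of Main Theorem A:}
(1) By (\ref{e:exp}) and (\ref{e:Z}), for $s>0$ we have
\[
-s\log\Lambda\le P(t+s)-P(t)\le-s\log\lambda.
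\]
Also $Z_n(0,\cdot)=(\sum_j\deg f_j)^n$ on $J$, so $P(0)=\log\sum_j\deg f_j\ge0$.
Thus $P$ has a unique zero $\delta$, and $\delta\ge0$. The measure
$\tnu=\tnu_\delta$ is fixed by $M_\delta^*$, and $\supp\nu=\pi(\tJ)=J$.
Theorem~\ref{t:ruelle} also provides $\alpha=\lim_nM_\delta^n1$. If $\mu$ is any
probability measure fixed by $M_\delta^*$, then
$\mu(\psi)=\mu(M_\delta^n\psi)\to\tnu(\psi)\mu(\alpha)$. So $\mu$ is a multiple
of $\tnu$, and hence equals $\tnu$.

(3) The inclusion is contained in Lemma~\ref{l:out}. Let
$x\notin A(G)\cup P(G)$. Every $Z_n(t,x)$ is finite, since $x\notin P(G)$. Since
$d(x,A(G))>0$, the same lemma gives $k$ such that $f_v^{-1}(x)\subset V$ whenever
$|v|=k$. By the chain rule,
\[
Z_{n+k}(t,x)=\sum_{|v|=k}\sum_{f_v(y)=x}\|f_v'(y)\|^{-t}Z_n(t,y).
\]
By (\ref{e:Z}), $\sum_nZ_n(t,x)$ converges exactly when $P(t)<0$, that is, when
$t>\delta$.

(2) Lemma~\ref{l:lower} gives $\udim J\le s(G)$. Since
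$S(t,x)\le\sum_nZ_n(t,x)$, part (3) gives
\begin{equation}\label{e:S}
s_0(G)\le S(x)\le\delta\qquad(x\notin A(G)\cup P(G)),
\end{equation}
and any $x\in J$ may be used here.

To prove $s(G)\le s_0(G)$, suppose $S(t,x)<\infty$. Expansion makes $G$ infinite,
so $t>0$. Define an atomic probability measure by
\[
\tau(\{y\})=S(t,x)^{-1}\sum_{h\in G,\ h(y)=x}\|h'(y)\|^{-t}.
\]
Let $g\in G$ and suppose $\tau(\{g(y)\})>0$. Then $y$ is not a critical point of
$g$, because $S(t,x)<\infty$. The map $h\mapsto h\circ g$ is injective, because
$g$ is onto. Keeping only the terms of the form $h\circ g$ in $\tau(\{y\})$, we
find
\[
\tau(\{g(y)\})\le\|g'(y)\|^t\,\tau(\{y\}).
\]
Summing over $y\in E$ shows that $\tau$ is $t$-subconformal. So $s(G)\le t$, as
required.

Finally, put $\chi=-\int\tph\,\alpha\,d\tnu$. Invariance of $\alpha\tnu$ gives
$n\chi\ge\log(C_0\lambda^n)$ for all $n$, so $\chi>0$. By Theorem~\ref{t:ruelle}
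and the variational principle,
\[
\delta\chi=h_{\alpha\tnu}(\tf)\le P(0)=\log\sum_j\deg f_j.
\]
This completes the proof.\qed

\section{Conformal measure}

The open set condition is not assumed in this section. We regard $\tnu$ as a
measure on $\Sigma_m\times\CCI$.

\begin{lem}\label{l:cyl}
For every word $v$ and every Borel function $\psi\ge0$ on $\CCI$,
\begin{equation}\label{e:cyl}
\int_{[v]\times\CCI}\psi\circ\pi\,d\tnu
=\int_J\sum_{f_v(y)=a}\|f_v'(y)\|^{-\delta}\psi(y)\,d\nu(a).
\end{equation}
In particular, $\nu$ is $\delta$-subconformal.
\end{lem}

\begin{proof}
The equality $(M_\delta^*)^{|v|}\tnu=\tnu$ is an equality of Borel measures.
Integrating $1_{[v]}(w)\psi(y)$ against both sides gives (\ref{e:cyl}). For
$\psi=1_E\|f_v'\|^\delta$, the left side is at most
$\int_E\|f_v'\|^\delta d\nu$ and the right side is at least $\nu(f_v(E))$.
\end{proof}

\begin{prop}\label{p:conf}
If $\tau$ is $t$-conformal, then $\udim J\le t\le\delta$. If moreover
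$t=\delta$, then $\tau=\nu$, and $\tau(f_i^{-1}(J)\cap f_j^{-1}(J))=0$ for
$i\ne j$.
\end{prop}

\begin{proof}
Let $g\in G$. The set $g^{-1}(J)\subset J$ contains no critical point of $g$.
Split it into finitely many Borel sets on which $g$ is injective. Conformality on
each of them gives, for Borel $\psi\ge0$,
\[
\int_J\sum_{g(y)=a}\|g'(y)\|^{-t}\psi(y)\,d\tau(a)=\int_{g^{-1}(J)}\psi\,d\tau.
\]
The choice $\psi=1_E\|g'\|^t$ shows that $\tau$ is $t$-subconformal, so
$\udim J\le t$ by Lemma~\ref{l:lower}. Summing the identity over the generators
gives
\[
N_t^*\tau=b\,\tau,\qquad\text{where}\quad b=\sum_j1_{f_j^{-1}(J)}\ge1\text{ on }J.
\]
Now integrate the eigenfunction $\alpha_t$. By (\ref{e:N}),
\[
(e^{P(t)}-1)\int\alpha_t\,d\tau=\int(b-1)\,\alpha_t\,d\tau\ge0.
\]
Since $\alpha_t>0$, we get $P(t)\ge0$, that is, $t\le\delta$. If $t=\delta$, the
left side vanishes, so $b=1$ $\tau$-almost everywhere. Thus the overlaps are null
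and $N_\delta^*\tau=\tau$. By (\ref{e:N}),
$\tau(\psi)=\tau(N_\delta^n\psi)\to\nu(\psi)\tau(\alpha_\delta)$ for
$\psi\in C(J)$. Both measures have total mass one, so $\tau=\nu$.
\end{proof}

\section{Main Theorem B}\label{s:B}

The open set condition enters only through the following lemma.

\begin{lem}\label{l:upper}
Under the open set condition, there is $C>0$ such that
$\nu(B(x,r))\le Cr^\delta$ for all $x\in J$ and $r>0$.
\end{lem}

\begin{proof}
We start with two remarks on $U$. First, $U$ meets $V$. Otherwise, since
$g^{-1}(U)\subset U$, every $g\in G$ would omit $U$ on $V$, and Montel's theorem
would give $V\subset F(G)$. So $\area(U\cap V)>0$.

Second, if neither of two words $v,v'$ is a prefix of the other, then
$f_v^{-1}(U)$ and $f_{v'}^{-1}(U)$ are disjoint. Indeed, let $u$ be their longest
common prefix, followed by $i$ in $v$ and by $j\ne i$ in $v'$. The two sets lie
in $f_u^{-1}(f_i^{-1}(U))$ and $f_u^{-1}(f_j^{-1}(U))$ respectively.

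It suffices to treat $r\le r_0/2$. For each $(w,y)\in\tJ$ with $y\in B(x,r)$,
apply Lemma~\ref{l:zoom} to $B=B(y,2r)$, and let $u,v$ be the resulting prefixes
of $w$. Note that $B(x,r)\subset B\subset B(x,3r)$. Part (1) of that lemma and
(\ref{e:cyl}) give
\begin{equation}\label{e:mass}
\tnu([v]\times B(x,r))\le\tnu([u]\times B)\le(2C_1r)^\delta.
\end{equation}
By part (2), the image of $f_v^{-1}(U)\cap B$ under $f_v$ contains $U\cap V$, and
the Jacobian of $f_v$ on $B$ is at most $(C_1/(2r))^2$. Hence
\begin{equation}\label{e:area}
\area\bigl(f_v^{-1}(U)\cap B(x,3r)\bigr)\ge(2r/C_1)^2\area(U\cap V).
\end{equation}

Among all words $v$ obtained in this way, keep those that have no other one as a
prefix, and call this set $W$. The sets $[v]\times B(x,r)$, $v\in W$, still cover
$\tJ\cap\pi^{-1}(B(x,r))$. For $v\in W$, the sets in (\ref{e:area}) are pairwise
disjoint subsets of $B(x,3r)$. So $\sharp W$ is bounded by a constant $C_2$
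independent of $x$ and $r$. By (\ref{e:mass}),
$\nu(B(x,r))\le C_2(2C_1r)^\delta$.
\end{proof}

\noindent{\bf Proof of Main Theorem B:}
Lemmas~\ref{l:cyl} and \ref{l:lower} give the lower estimate in (2) and
$H^\delta(J)<\infty$. Lemma~\ref{l:upper} gives the upper estimate. It also
implies $\sum_i(\diam E_i)^\delta\ge1/C$ for every countable cover $(E_i)$ of
$J$, so $H^\delta(J)>0$. Thus $\delta\le\dim_HJ\le\udim J$, and Main Theorem A
yields (1). Statement (6) follows from (1) and (\ref{e:S}).

The measure $H^\delta|_J/H^\delta(J)$ is $\delta$-conformal. To see this, let
$g\in G$ be injective on a Borel set $E\subset g^{-1}(J)$, and let $\eta>0$.
Since $g$ is conformal near $g^{-1}(J)$, we can cut $E$ into finitely many Borel
pieces, on each of which $\|g'\|$ and the ratios $d(g(y),g(y'))/d(y,y')$ are all
within a factor $1+\eta$ of one constant. Then $H^\delta(g(E))$ and
$\int_E\|g'\|^\delta dH^\delta$ agree up to a factor $(1+\eta)^{2\delta}$, and we
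let $\eta\to0$.

Since $\udim J=\delta$, Proposition~\ref{p:conf} gives (5). Applied to
$H^\delta|_J/H^\delta(J)$, it also gives (4), the rest of (2), and the first
assertion of (3).

Finally, let $E=f_i^{-1}(J)\cap f_j^{-1}(J)$ with $i\ne j$. This closed set is
$\nu$-null, so $\nu(f_j(E))=0$ by subconformality. If $E$ contained a non-empty
set $O\cap f_j^{-1}(J)$ with $O$ open, then $f_j(E)$ would contain the non-empty
relatively open subset $f_j(O)\cap J$ of $J$. This contradicts $\supp\nu=J$.
Hence $E$ is nowhere dense in $f_j^{-1}(J)$.\qed

\section{Examples}

\begin{ex}\label{e:zero}
Let $G=\langle2z,\,2z-1\rangle$. Then $J=[0,1]$, the semigroup is expanding, and
the open set condition holds with $U=\{0<\operatorname{Re}z<1\}$. So $\delta=1$.
Every $g\in G$ satisfies $g^{-1}(\infty)=\{\infty\}$, and therefore the unit mass
at $\infty$ is $0$-subconformal. Admitting $t=0$ in the definition of $s(G)$
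would give $s(G)=0<\udim J$. This explains Remark~\ref{r:zero}.
\end{ex}

\begin{ex}
Let $G=\langle z/2,\,z/2+1\rangle$. Then $J=\{\infty\}$ and
$\|f_j'(\infty)\|=2$. So $G$ is expanding, $P(t)=(1-t)\log2$ and $\delta=1$. The
unit mass at $\infty$ is $0$-conformal, and the function $b$ in the proof of
Proposition~\ref{p:conf} equals $2$. Without the open set condition, the
inequality $t\le\delta$ in that proposition can thus be strict.
\end{ex}

\end{document}
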